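# Large deviations for stationary mean-field Hawkes networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löcherbach obtained Freidlin–Wentzell asymptotics for the invariant law of the diffusion approximation of a two-population Hawkes network with Erlang kernels, in a regime with finitely many limit sets. We prove a full large deviation principle for the stationary Hawkes process itself, and for its diffusion approximation. For cyclic Erlang networks with monotone rates it holds for any number of populations, with no assumption on the limit dynamics. For general networks with non-Markovian memory it holds under a Sard-type condition that allows uncountably many Freidlin–Wentzell classes.

## 1. Introduction and results

### 1.1 Previous work and what is new

Freidlin and Wentzell [FW, Ch. 6] found the exponential asymptotics of the invariant law of an elliptic small-noise diffusion with finitely many limit classes. Rey-Bellet and Thomas [RT] extended this to certain degenerate diffusions.

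Löcherbach [L, Theorem 3] treated the invariant law $\mu^N$ of the diffusion that approximates the Hawkes network of [DL]. She proved that $N^{-1}\log\mu^N(O)\to-\inf_OW$ for bounded smooth open sets $O$ at positive distance from the limit sets. She assumes two populations, Erlang kernels, analytic monotone rates, negative feedback and an unstable equilibrium. Her proof uses that there are then finitely many limit sets.

Puhalskii [P] proved a general large deviation principle (LDP) for invariant laws. It requires a Markov-type action, a locally finite attracting set of equilibria, and local controllability at every point. The Freidlin–Wentzell rate function of a diffusion is studied through weak KAM theory in [GL, GH]. Stationary solutions of Brownian equations with infinite delay are treated in [LT]. For the mean-field Hawkes process itself, Gao and Zhu [GZ] proved an LDP on finite time intervals. I know of no earlier stationary large-population LDP for this process that covers oscillation or multistability.

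We improve [L, Theorem 3] in four ways.

1. **The Hawkes process itself is covered.** Its rate function differs from that of the diffusion. The two stationary laws can even concentrate on different attractors (§6.2).
2. **The dynamical assumptions are removed.** For cyclic Erlang networks of any size, monotone Lipschitz rates that are bounded above and away from zero suffice.
3. **The memory may be non-Markovian**, for instance a power law. For general networks we need condition (H) below, which is weaker than having finitely or countably many classes.
4. **The conclusion is a full LDP for the whole stationary trajectory.** In the setting of [L], the limit holds for every open set.

The compactness method and the use of balance equations come from Puhalskii [P]. The pseudometric $D$ below is an analogue of Mather's, and our use of Ferry's lemma follows Fathi, Figalli and Rifford [FFR]. The count of sign changes is that of Mallet-Paret and Smith [MS].

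### 1.2 The model

There are $d$ populations, of sizes $N_k$ with $N_k/N\to p_k\in(0,\infty)$. We assume throughout:

**(A1)** The map $f:\mathbb R^m\to Q:=[f_-,f_+]^d$ is Lipschitz, where $0<f_-\le f_+<\infty$.

**(A2)** The kernel $h:\mathbb R\to\mathbb R^{m\times d}$ is bounded, Borel, integrable and zero on $(-\infty,0]$. Its tail $\bar h(t)=\int_t^\infty|h|$ belongs to $L^2(0,\infty)$.

The tail condition holds if $\int t|h(t)|\,dt<\infty$, or if $|h(t)|\le C(1+t)^{-s}$ with $s>3/2$.

Let $Z^N$ be an $\mathbb R^d$-valued càdlàg process on $\mathbb R$, with $Z^N(0)=0$ and stationary increments. Its increments up to time $t$ are $\mathcal F_t$-measurable. Let $X^N(t)=\int h(t-s)\,dZ^N(s)$, in a predictable version. We treat two cases together.

**(P)** The $N_kZ^N_k$ are counting processes without common jumps, with intensities $N_kf_k(X^N(t))$. This is the Hawkes network, and $Z^N_k$ counts spikes per neuron.

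**(G)** $dZ^N_k=f_k(X^N)\,dt+N_k^{-1/2}\sqrt{f_k(X^N)}\,dB_k$, with independent Brownian motions $B_k$. This is the diffusion approximation.

The results apply to any sequence of such stationary solutions, and uniqueness is not needed. See [BM] and [L, Theorem 2] for existence results. All LDPs have speed $N$.

A **cyclic Erlang network** is the special case where $m=d$, each $f_k$ depends only on $x_k$, and $X^N_k=h_k*dZ^N_{k+1}$. Here indices are taken modulo $d$, and
$$h_k(t)=c_ke^{-\nu_kt}t^{n_k}/n_k!,\qquad c_k\ne0,\quad \nu_k>0,\quad n_k\in\{0,1,\dots\}.$$
Its *cascade* $Y^N$ has dimension $n=\sum_k(n_k+1)$ and is the stationary solution of
$$dY_{k,l}=(-\nu_kY_{k,l}+Y_{k,l+1})\,dt\quad(l\le n_k),\qquad dY_{k,n_k+1}=-\nu_kY_{k,n_k+1}\,dt+c_k\,dZ_{k+1}.$$
We have $X_k(t)=Y_{k,1}(t-)$. We abbreviate these relations as $dY=\Lambda Y\,dt+\Gamma\,dZ$ and $X=PY$.

The cascade is a piecewise deterministic Markov process in case (P). In case (G) with $d=2$ it is the diffusion of [L]. Since $\Lambda$ is stable, any invariant law $\mu^N$ is the law of $\int_{-\infty}^0e^{-s\Lambda}\Gamma\,dZ^N(s)$ for a stationary $Z^N$ as above.

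### 1.3 Statements

Define a pair of convex conjugate functions by
$$\text{(P)}\quad\psi(\beta)=e^\beta-1,\quad \ell(v)=v\log v-v+1;\qquad\qquad \text{(G)}\quad\psi(\beta)=\beta+\tfrac12\beta^2,\quad\ell(v)=\tfrac12(v-1)^2.$$
In case (P), $\ell(v)=\infty$ for $v<0$. For $r\in\mathbb R^d$ and $\varphi\in Q$ put
$$L(r,\varphi)=\sum_kp_k\varphi_k\,\ell(r_k/\varphi_k)=\sup_{\beta\in\mathbb R^d}\sum_kp_k\big[\beta_kr_k-\psi(\beta_k)\varphi_k\big].\tag{1}$$

A *path* is an element $\lambda$ of $(L^1+L^\infty)(\mathbb R;\mathbb R^d)$, thought of as $\dot Z$. Its action is
$$S_{s,t}(\lambda)=\int_s^tL\big(\lambda(r),f(h*\lambda(r))\big)\,dr,\qquad S=S_{-\infty,\infty},\qquad S_+=S_{0,\infty}.$$
We write $\lambda_j\to\lambda$ if $\int_0^t\lambda_j\to\int_0^t\lambda$ for all rational $t$. Let $\theta_t\lambda=\lambda(t+\cdot)$. Let $\alpha(\lambda)$ and $\omega(\lambda)$ be the sets of limit points of $\theta_t\lambda$ as $t\to-\infty$ and $t\to+\infty$.

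The set $\mathcal A=\{S=0\}$ consists of the entire solutions of the mean-field equation $a=f(h*a)$. Let $\mathcal R$ be the union of its minimal compact shift-invariant subsets. For $a,b\in\mathcal R$ put
$$V(a,b)=\inf\{S(\lambda):a\in\alpha(\lambda),\ b\in\omega(\lambda)\},\qquad D(a,b)=V(a,b)+V(b,a).$$
We show below that $D$ is a pseudometric. A *class* is an equivalence class of the relation $D=0$. Our condition is:

**(H)** Every $u:\mathcal R\to\mathbb R$ with $|u(a)-u(b)|\le D(a,b)$ has a Lebesgue-null range.

For a finite set $F\subset\mathcal R$ and $a\in F$, let $T_F(a)$ be the minimum of $\sum_{b\to c}V(b,c)$ over spanning trees of $F$ directed towards $a$. These are the $\{a\}$-graphs of [FW]. Set
$$w_F(b)=\min_{a\in F}\,[T_F(a)+V(a,b)]-\min_FT_F,\qquad b\in\mathcal R.$$

**Theorem 1.** *Assume (H), in case (P) or (G). Then $w_F$ converges uniformly to a function $w$ as $\sup_{a\in\mathcal R}D(a,F)\to0$. Define*
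$$J(\lambda)=w(a)+S(\lambda),\qquad a\in\alpha(\lambda)\cap\mathcal R,$$
*with $J(\lambda)=\infty$ if $S(\lambda)=\infty$. This does not depend on the choice of $a$. Moreover:*

1. *$Z^N$ satisfies the LDP in the Skorokhod space $\mathbb D(\mathbb R,\mathbb R^d)$. The rate function is good. It equals $J(\lambda)$ at $z=\int_0^\cdot\lambda$ and is infinite at all other $z$.*
2. *For every bounded integrable Borel $g:\mathbb R\to\mathbb R^{r\times d}$, the vector $\int g\,dZ^N$ satisfies the LDP with good rate function $x\mapsto\inf\{J(\lambda):\int g\lambda=x\}$.*

**Theorem 2.** *In both cases, (H) holds in each of the following situations.*

- *(a) The network is a cyclic Erlang network and each $f_k$ is monotone, not necessarily strictly.*
- *(b) $d=m=1$ and $h$ is monotone on $(0,\infty)$.*
- *(c) $h(t)=Pe^{t\Lambda}\Gamma$ for $t>0$, for some matrices $P,\Gamma$ and a stable matrix $\Lambda$ of size at most $2$.*
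- *(d) There are at most countably many classes.*

For a cyclic Erlang network put $y_\lambda(t)=\int_{-\infty}^te^{(t-s)\Lambda}\Gamma\lambda(s)\,ds$. Define the usual quasipotential on $\mathbb R^n$ by
$$\mathcal V(x,x')=\inf\Big\{\int_0^TL(\lambda,f(Py))\,dt:\ T>0,\ \dot y=\Lambda y+\Gamma\lambda,\ y(0)=x,\ y(T)=x'\Big\}.$$

**Corollary 3.** *Consider any cyclic Erlang network with monotone rates satisfying (A1). In both cases (P) and (G), $\mu^N$ satisfies the LDP on $\mathbb R^n$ with good rate function*
$$W(x)=\inf_{a\in\mathcal R}\,[w(a)+\mathcal V(y_a(0),x)].$$
*In case (G), $W$ is finite and continuous, and $N^{-1}\log\mu^N(O)\to-\inf_OW$ for every open set $O$. Under the assumptions of [L, Theorem 3], this $W$ is the function in that theorem.*

I do not know whether (H) can be dropped for arbitrary $f$ and $h$. Without it, the proof shows that every subsequential rate function has the form $w(a)+S(\lambda)$, with $w$ balanced in the sense of §4.

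## 2. Paths of finite action

Let $\mathcal X$ be the Polish space of maps $z:\mathbb Q\to\mathbb R^d$ with $z(0)=0$, with the product topology. We identify a path with its primitive in $\mathcal X$. Rational shifts act on $\mathcal X$ by the homeomorphisms $\theta_tz=z(t+\cdot)-z(t)$.

Let $\mathcal T$ be the space of bounded integrable Borel maps $\mathbb R\to\mathbb R^d$. Let $\mathcal T_0$ consist of the compactly supported step functions with rational jump times. Every $g\in\mathcal T$ is an $L^1$ limit of uniformly bounded elements of $\mathcal T_0$.

Write $\langle g,\lambda\rangle=\int g\cdot\lambda$ and $\langle g,Z^N\rangle=\int g\cdot dZ^N$, and similarly for matrices with rows in $\mathcal T$. For $g\in\mathcal T_0$ the pairing is a continuous function on all of $\mathcal X$.

Put $\underline L(r)=\min_{\varphi\in Q}L(r,\varphi)$. By (1), $L$ is jointly convex and lower semicontinuous. So $\underline L$ is convex, lower semicontinuous and superlinear. Its conjugate is
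$$\Psi(g)=\max_{\varphi\in Q}\sum_kp_k\varphi_k\psi(g_k/p_k).$$
Let $\underline S(\lambda)=\int\underline L(\lambda)\le S(\lambda)$. Put $E_R=\{\underline S\le R\}$ and $E=\bigcup_RE_R$. Since $|r|\le C+\underline L(r)$, any measurable $\lambda$ with $\underline S(\lambda)\le R$ splits as
$$\lambda=\lambda'+\lambda'',\qquad\|\lambda'\|_\infty\le C,\quad\|\lambda''\|_1\le R.\tag{2}$$

Extend $\underline S$ by $+\infty$ on $\mathcal X\setminus E$. Then
$$\underline S(z)=\sup_{g\in\mathcal T_0}\Big[\langle g,z\rangle-\int\Psi(g)\Big].\tag{3}$$
Indeed, the right side is the supremum of $\sum(t_{i+1}-t_i)\,\underline L\big(\frac{z(t_{i+1})-z(t_i)}{t_{i+1}-t_i}\big)$ over finite rational partitions. If it is finite, superlinearity forces absolute continuity. Jensen's inequality and Fatou's lemma then identify its value, as in [DZ, Lemma 5.1.6].

Young's inequality applied to $\pm g/\varepsilon$ gives
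$$|\langle g,\lambda\rangle|\le\varepsilon\underline S(\lambda)+C_{r,\varepsilon}\|g\|_1\qquad\text{if }\|g\|_\infty\le r.\tag{4}$$

For compactly supported $\beta\in\mathcal T$ define
$$G_\beta(\lambda)=\sum_kp_k\int\big[\beta_k\lambda_k-\psi(\beta_k)f_k(h*\lambda)\big].$$
Maximizing pointwise over $[-j,j]^d$ in (1) and letting $j\to\infty$ gives
$$S_{s,t}=\sup\{G_\beta:\ \beta=0\text{ outside }(s,t]\}.\tag{5}$$

The influence of the past on the future is described by the *memory*
$$M_\lambda(t)=\int_{-\infty}^0h(t-s)\lambda(s)\,ds,\qquad t>0.$$
We measure it in the norm $\|\cdot\|=\|\cdot\|_{L^2(0,\infty)}+\|\cdot\|_{L^\infty(0,\infty)}$.

**Lemma 4.** *Each $E_R$ is compact, and the shift is a continuous flow on it. The maps $\langle g,\cdot\rangle$ for $g\in\mathcal T$, $G_\beta$, and $\lambda\mapsto M_\lambda$ are continuous on $E_R$. The set $\mathcal A$ is compact. If $S(\lambda)<\infty$, then $\alpha(\lambda)$ and $\omega(\lambda)$ are nonempty compact invariant subsets of $\mathcal A$, and hence meet $\mathcal R$.*

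*Proof.* By (3), $E_R$ is closed in $\mathcal X$. By (4), each coordinate is bounded on it. So it is compact.

By (4), $\langle g,\cdot\rangle$ is a uniform limit on $E_R$ of pairings with elements of $\mathcal T_0$, so it is continuous. Translations are continuous in $L^1$. Hence (4) also shows that the shift is jointly continuous, and that $h*\lambda$ and $M_\lambda$ are equicontinuous in $t$ for $\lambda\in E_R$. These two functions therefore depend continuously on $\lambda$, locally uniformly in $t$. In particular $G_\beta$ is continuous.

By (4), $\sup_{t\ge T}|M_\lambda(t)|\to0$ uniformly on $E_R$ as $T\to\infty$. By (2) and Minkowski's inequality,
$$\|M_\lambda\|_{L^2(T,\infty)}\le C\|\bar h\|_{L^2(T,\infty)}+R\|h\|_{L^2(T,\infty)}\to0.$$
So $M$ is continuous for $\|\cdot\|$.

By (5), each $S_{s,t}$ is lower semicontinuous on $E_R$. Thus $\mathcal A$ is a closed subset of $E_0$. If $S(\lambda)<\infty$, the orbit of $\lambda$ lies in $E_{S(\lambda)}$. Also $S_{-T,T}(\theta_t\lambda)\to0$ as $|t|\to\infty$, so all its limit points lie in $\mathcal A$. ∎

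Let $\lambda|\mu$ be the path equal to $\lambda$ on $(-\infty,0]$ and to $\mu$ on $(0,\infty)$. The next estimate takes the place of local controllability.

**Lemma 5 (gluing).** *Let $\lambda,\mu\in E$ with $S_+(\mu)<\infty$, and let $\delta=\|M_\lambda-M_\mu\|$. Then*
$$|S_+(\lambda|\mu)-S_+(\mu)|\le C\delta\big(\delta+\sqrt{S_+(\mu)}+S_+(\mu)\big).$$

*Proof.* Put $v=r_k/\varphi_k$. The derivative $\partial_{\varphi_k}L$ equals $-p_k(v-1)$ in case (P), and $-p_k[(v-1)+\frac12(v-1)^2]$ in case (G). Suppose $L=L(r,\varphi)<\infty$. Then $|r-\varphi|\le C(\sqrt L+L)$, and in case (G) also $|r-\varphi|^2\le CL$. The mean value theorem gives, for $\varphi'\in Q$,
$$|L(r,\varphi')-L|\le C|\varphi'-\varphi|\big(|\varphi'-\varphi|+\sqrt L+L\big).$$
On $(0,\infty)$ we have $h*(\lambda|\mu)-h*\mu=M_\lambda-M_\mu$. Now integrate, using (A1) and the Cauchy–Schwarz inequality. ∎

**Lemma 6.** *$V(a,b)$ depends only on the minimal sets containing $a$ and $b$, and vanishes if they coincide. It satisfies the triangle inequality, and*
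$$D(a,b)\le C\|M_a-M_b\|^2.\tag{6}$$
*The pseudometric space $(\mathcal R,D)$ is compact.*

*Proof.* Limit sets are closed and invariant, and $a\in\alpha(a)\cap\omega(a)$ for $a\in\mathcal R$. This gives the first statement. It also gives $V(a,b)\le S(a|b)$, so (6) follows from Lemma 5.

Suppose that $\lambda$ connects $a$ to $b$ and $\mu$ connects $b$ to $c$, both with finite action. Choose times with $\theta_{t_j}\lambda\to b$ and $\theta_{s_j}\mu\to b$. Then $(\theta_{t_j}\lambda)|(\theta_{s_j}\mu)$ connects $a$ to $c$. By Lemmas 4 and 5 its action is at most $S(\lambda)+S(\mu)+o(1)$. This is the triangle inequality.

Given $a_j\in\mathcal R$, pass to a subsequence with $a_j\to a\in\mathcal A$, and pick $b\in\omega(a)\cap\mathcal R$. For every $t$,
$$\limsup_jD(a_j,b)=\limsup_jD(\theta_ta_j,b)\le C\|M_{\theta_ta}-M_b\|^2.$$
The infimum of the right side over $t$ is zero. This proves compactness. ∎

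## 3. Subsequential rate functions

For $\beta\in\mathcal T$ vanishing outside a bounded interval $(s,t]$, put
$$G^N_\beta=\sum_k\frac{N_k}N\Big[\int\beta_k\,dZ^N_k-\int\psi(\beta_k)f_k(X^N)\,dr\Big].$$
Since $f$ is bounded, the usual exponential local martingales are martingales. So in both cases
$$\mathbb E\big[e^{NG^N_\beta}\mid\mathcal F_s\big]=1.\tag{7}$$
Take $\beta_k=Ng_k/N_k$, and use Fatou's lemma if $g$ has unbounded support. For $g\in\mathcal T$ with $\|g\|_\infty\le r$ we obtain
$$\limsup_N\frac1N\log\mathbb E\,e^{N\langle g,Z^N\rangle}\le\int\Psi(g),\qquad \mathbb E\,e^{N|\langle g,Z^N\rangle|}\le Ce^{NC_r\|g\|_1}\ \text{ for all }N.\tag{8}$$
The second bound also holds for matrix-valued $g$.

This bound and a union bound over the coordinates show that $Z^N$ is exponentially tight in $\mathcal X$. By [DZ, Lemma 4.1.23], every subsequence has a further subsequence satisfying the LDP in $\mathcal X$ with some good rate function $I$. **We work along such a subsequence until the end of Proposition 10.**

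The lower bound in Varadhan's lemma [DZ, Lemma 4.3.4], together with (8) and (3), gives $I\ge\underline S$. Thus $\{I\le R\}\subset E_R$. By stationarity and uniqueness of rate functions, $I$ is invariant under rational shifts. By lower semicontinuity and Lemma 4, it is invariant on $E$ under all shifts.

**Lemma 7.** *Statements 1 and 2 of Theorem 1 hold along the subsequence, with $I$ in place of $J$. Moreover, for bounded continuous $\phi:\mathcal X\to\mathbb R$,*
$$\lim_N\frac1N\log\mathbb E\,e^{N(\phi(Z^N)+G^N_\beta)}=\sup_E\,(\phi+G_\beta-I).\tag{9}$$

*Proof.* We use the extended contraction principle [DZ, Theorem 4.2.23]. Suppose that continuous maps $F_j$ from $\mathcal X$ to a metric space converge to $F$ uniformly on the level sets of $I$. Suppose also that
$$\lim_j\limsup_NN^{-1}\log\mathbb P\big(\operatorname{dist}(F_j(Z^N),\xi^N)>\eta\big)=-\infty\quad\text{for all }\eta>0.\tag{10}$$
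Then $\xi^N$ satisfies the LDP with good rate function $x\mapsto\inf_{F=x}I$. In each application below, uniform convergence on $E_R$ follows from (4).

*Statement 2.* Take $F_j=\langle g^j,\cdot\rangle$, where the $g^j$ have rows in $\mathcal T_0$, are uniformly bounded, and tend to $g$ in $L^1$. By (8), the error $e_{j,N}=|\langle g-g^j,Z^N\rangle|$ satisfies
$$\lim_j\limsup_NN^{-1}\log\mathbb E\,e^{rNe_{j,N}}=0\quad\text{for every }r>0.\tag{11}$$
Chebyshev's inequality then gives (10).

*Statement 1.* Let $F_j$ be polygonal interpolation with mesh $1/j$. Doob's inequality for the martingales in (7) gives, for all $c>0$,
$$\mathbb P\Big(\sup_{0\le r\le1/j}|Z^N_k(t+r)-Z^N_k(t)|>\eta\Big)\le2e^{-N_k(c\eta-C_c/j)}.$$
This implies (10) for the uniform distance on each bounded interval, and hence for a standard Skorokhod metric.

*Formula (9).* Approximate $\beta$ by $\beta^j\in\mathcal T_0$ as above. Let $\Delta$ be a bounded interval containing the support of $\beta$. For $t\in\Delta$ choose uniformly bounded matrices $g^j_t$ with rows in $\mathcal T_0$, piecewise constant in $t$ with finitely many pieces, such that $\sup_{t\in\Delta}\|h(t-\cdot)-g_t^j\|_1\to0$. The function
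$$G^j(z)=\sum_kp_k\Big[\langle\beta^j_k,z_k\rangle-\int_\Delta\psi(\beta_k(t))f_k(\langle g^j_t,z\rangle)\,dt\Big]$$
is continuous on $\mathcal X$, and
$$|G^N_\beta-G^j(Z^N)|\le\sum_k\big|\langle\tfrac{N_k}N\beta_k-p_k\beta_k^j,Z_k^N\rangle\big|+C\int_\Delta|X^N(t)-\langle g^j_t,Z^N\rangle|\,dt.$$
This error satisfies (11), by (8), Jensen's inequality in $t$, and Hölder's inequality. So $(Z^N,G^N_\beta)$ satisfies the LDP obtained from $I$ through $\lambda\mapsto(\lambda,G_\beta(\lambda))$. By (8), $\mathbb E\,e^{2NG^N_\beta}\le e^{CN}$. Varadhan's lemma [DZ, Theorem 4.3.1] now gives (9). ∎

For rational $t$ and $\lambda\in E$ let
$$I_t(\lambda)=\min\{I(\mu):\mu=\lambda\text{ on }(-\infty,t]\}.$$
This is lower semicontinuous because $I$ is good. Minimizers converge to $\lambda$ as $t\to\infty$, so $I_t(\lambda)\uparrow I(\lambda)$.

**Proposition 8.** *For all $\lambda\in E$,*
$$I(\lambda)=I_0(\lambda)+S_+(\lambda).\tag{12}$$

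*Proof.* It suffices to show $I_t=I_0+S_{0,t}$ for rational $t>0$. We may assume $I_0(\lambda)<\infty$.

Let $\beta$ vanish outside $(0,t]$. Let $\rho\ge0$ be a bounded continuous function of $(z(r))_{r\le0}$ that vanishes exactly when these coordinates agree with those of $\lambda$. By (7) and (9),
$$\sup(G_\beta-I-c\rho)=\sup(-I-c\rho)\qquad\text{for all }c>0.$$
By (4), $G_\beta\le C+I/2$. So $G_\beta-I$ has compact superlevel sets. Letting $c\to\infty$ yields
$$\max\{G_\beta(\mu)-I(\mu):\mu=\lambda\text{ on }(-\infty,0]\}=-I_0(\lambda).\tag{13}$$
The value $G_\beta(\mu)$ depends only on $\mu$ up to time $t$. So (13) and (5) give
$$I_t\ge I_0+S_{0,t}\quad\text{on }E.\tag{14}$$

For the converse, assume $S_{0,t}(\lambda)<\infty$. Suppose first that $\lambda$ is bounded on $(0,t]$. In case (P) suppose also that its coordinates are bounded away from zero there. Then $\psi'(\beta_k)=\lambda_k/f_k(h*\lambda)$ defines a bounded $\beta$ on $(0,t]$. Let $\mu$ attain the maximum in (13). By (14) and (5),
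$$I_0(\lambda)+G_\beta(\mu)=I(\mu)\ge I_0(\lambda)+S_{0,t}(\mu)\ge I_0(\lambda)+G_\beta(\mu).$$
So $\beta$ attains the supremum in (1) almost everywhere along $\mu$. That is,
$$\mu_k=\psi'(\beta_k)f_k(h*\mu)\quad\text{a.e. on }(0,t].$$
The path $\lambda$ solves the same equation and has the same past. Hence $|\mu-\lambda|(r)\le C\int_0^r|\mu-\lambda|$, and Gronwall's lemma gives $\mu=\lambda$ on $(0,t]$. Therefore $I_t(\lambda)\le I(\mu)=I_0(\lambda)+S_{0,t}(\lambda)$.

For general $\lambda$, clip its coordinates on $(0,t]$ to $[1/j,j]$ in case (P), or to $[-j,j]$ in case (G). The resulting paths satisfy $\|\lambda^j-\lambda\|_1\to0$, so $h*\lambda^j\to h*\lambda$ uniformly. Their action densities on $(0,t]$ are dominated by $C(1+L(\lambda,f(h*\lambda)))$. Thus $S_{0,t}(\lambda^j)\to S_{0,t}(\lambda)$. Lower semicontinuity of $I_t$ finishes the proof. ∎

**Proposition 9.** *We have $I\ge S$ on $E$. If $S(\lambda)<\infty$, $a\in\alpha(\lambda)$ and $b\in\omega(\lambda)$, then*
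$$I(b)\le I(\lambda)=I(a)+S(\lambda).\tag{15}$$

*Proof.* By (12) and shift invariance, $I(\lambda)=I_0(\theta_s\lambda)+S_{s,\infty}(\lambda)$ for all $s$. This gives $I\ge S$.

Let $\theta_{s_j}\lambda\to a$ with $s_j\to-\infty$. We have $I_0(a)=I(a)$ by (12). Lower semicontinuity of $I_0$ then gives $I(\lambda)\ge I(a)+S(\lambda)$.

Conversely, let $\mu_j=a|(\theta_{s_j}\lambda)$. By (12) and Lemma 5, $I(\mu_j)\to I(a)+S(\lambda)$. The path $\theta_{-s_j}\mu_j$ equals $\lambda$ on $(s_j,\infty)$, so it converges to $\lambda$. Hence $I(\lambda)\le I(a)+S(\lambda)$.

The inequality $I(b)\le I(\lambda)$ follows from shift invariance and lower semicontinuity. ∎

It remains to identify $I$ on $\mathcal R$.

## 4. Balance, and the proof of Theorem 1

For $w:\mathcal R\to[0,\infty)$ and nonempty $A,B\subset\mathcal R$ put
$$\Phi_w(A,B)=\inf_{a\in A,\,b\in B}[w(a)+V(a,b)].$$
Call $w$ *balanced* if the following hold:

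- $\inf w=0$, and $w(b)\le w(a)+V(a,b)$ for all $a,b$;
- $\Phi_w(A,B)=\Phi_w(B,A)$ for every partition of $\mathcal R$ into nonempty sets with $D(A,B)>0$.

**Proposition 10.** *The restriction $w$ of $I$ to $\mathcal R$ is balanced.*

*Proof.* The good rate function $I$ has a zero. By (15), so does $w$, and $w(b)\le w(a)+V(a,b)$. In particular $w$ is finite.

Let $A,B$ be a partition with $D(A,B)>0$, and put $R=\Phi_w(A,B)$. By symmetry it suffices to prove $\Phi_w(B,A)\le R$.

Both sets are shift-invariant. By (6) and uniform continuity of $M$ on $\mathcal A$, they are at positive distance for a fixed metric on $\mathcal X$. Let $U,U'$ be their open $\delta$-neighbourhoods in $\mathcal X$, with $\delta$ so small that these are disjoint.

*Step 1: crossings balance.* The sequence $\xi_i=\theta_iZ^N$, $i\in\mathbb Z$, is stationary. Let $C_i$ be the event that $\xi_i\in U$ and that the next visit to $U\cup U'$ exists and is in $U'$. Define $C_i'$ by exchanging $U$ and $U'$. The two kinds of crossing alternate, so their numbers in any time window differ by at most one. Taking expectations over long windows gives $\mathbb P(C_0)=\mathbb P(C_0')$.

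*Step 2: lower bound.* Let $\lambda$ connect $a\in A$ to $b\in B$ with finite action. There are integers $i_1<i_2$ with $\theta_{i_1}\lambda\in U$ and $\theta_{i_2}\lambda\in U'$. Indeed, if $\theta_{t_j}\lambda\to b$, then a subsequence of $\theta_{\lfloor t_j\rfloor}\lambda$ converges to a shift of $b$, and likewise for $a$. By the LDP and (15),
$$(i_2-i_1)\,\mathbb P(C_0)\ge\mathbb P(\xi_{i_1}\in U,\ \xi_{i_2}\in U')\ge e^{-N(w(a)+S(\lambda)+o(1))}.$$
Optimizing over $a,b,\lambda$ and using Step 1, we get $\liminf N^{-1}\log\mathbb P(C_0')\ge-R$.

*Step 3: a reverse crossing of cost at most $R$.* For each integer $T$, the event $C_0'$ forces $Z^N$ into one of the closed sets
$$F_T=\{z\in\overline{U'}:\theta_iz\in\overline U\text{ for some }1\le i\le T\},\qquad F_T'=\{z:\theta_iz\notin U\cup U'\text{ for }1\le i\le T\}.$$
By the LDP upper bound, $F_T\cup F_T'$ meets $\{I\le R\}$.

Suppose every $F_T'$ met $\{I\le R\}$. By compactness, some path of finite action would avoid $U\cup U'$ at all positive integer times. This is impossible, since its $\omega$-limit set meets $\mathcal R$. So some $F_T$ meets $\{I\le R\}$.

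*Step 4: let $\delta\to0$.* We obtain paths $\lambda_j$ with $I(\lambda_j)\le R$, integers $i_j\ge1$, and points $b_j\in B$, $a_j\in A$, such that
$$\operatorname{dist}(\lambda_j,b_j)\to0,\qquad\operatorname{dist}(\theta_{i_j}\lambda_j,a_j)\to0.$$
Let $\mu_j=\theta_{-i_j}\big((\theta_{i_j}\lambda_j)|a_j\big)$. This path equals $\lambda_j$ up to time $i_j$, and $a_j\in\omega(\mu_j)$. Since $M$ is uniformly continuous on $E_R$, two applications of Lemma 5 give
$$V(b_j,a_j)\le S_+(b_j|\mu_j)\le S_+(\mu_j)+o(1)\le S_+(\lambda_j)+o(1).$$
Along a subsequence, $\lambda_j$ and $b_j$ converge to the same $c\in\mathcal A$. By (15), (12), Lemma 5 and lower semicontinuity of $I_0$,
$$w(b_j)\le I(c|b_j)=I_0(c)+o(1)\le I_0(\lambda_j)+o(1).$$
Adding the last two displays and using (12) gives $\Phi_w(B,A)\le R$. ∎

**Lemma 11.** *Under (H) there is at most one balanced function.*

*Proof.* Let $w,w'$ be balanced and put $u=w-w'$. Then $|u(a)-u(b)|\le D(a,b)$. By Lemma 6 and (H), the range of $u$ is a compact null set.

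If the range is not a single point, it has a gap. So there are $r<r'$ such that $A=\{u\le r\}$ and $B=\{u\ge r'\}$ partition $\mathcal R$ into nonempty sets. We have $D(A,B)\ge r'-r>0$, and hence
$$\Phi_w(A,B)\le\Phi_{w'}(A,B)+r=\Phi_{w'}(B,A)+r\le\Phi_w(B,A)+r-r'.$$
This contradicts the balance of $w$. So $u$ is constant, and the normalization gives $u=0$. ∎

**Proof of Theorem 1.** By Proposition 10 and Lemma 11 there is exactly one balanced function $w$. By Proposition 9, every subsequential rate function $I$ equals $w(a)+S(\lambda)$, for any $a\in\alpha(\lambda)\cap\mathcal R$. The LDPs of Lemma 7 therefore hold along the full sequence.

It remains to show $w_F\to w$. Consider the Markov chain on $F$ with jump rates $e^{-V(a,b)/\varepsilon}$. By the Markov chain tree theorem [FW, Ch. 6, Lemma 3.1], its stationary law satisfies
$$-\varepsilon\log\pi_\varepsilon(a)\to T_F(a)-\min_FT_F\qquad(\varepsilon\to0).$$
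The stationary fluxes across any cut of $F$ are equal. So $T_F$ satisfies the balance identity for every partition of $F$. The cut isolating $b$ gives $T_F(b)\le T_F(a)+V(a,b)$. Thus $w_F=T_F-\min_FT_F$ on $F$.

The functions $w_F$ have minimum zero and satisfy $w_F(b)\le w_F(a)+V(a,b)$ on $\mathcal R$. By the Arzelà–Ascoli theorem they form a relatively compact family. Let $\tilde w$ be a uniform limit along sets $F$ with $\sup_aD(a,F)\to0$. The function $V$ is $D$-Lipschitz in each variable. So for any partition with $D(A,B)>0$,
$$\Phi_{w_F}(A\cap F,B\cap F)\to\Phi_{\tilde w}(A,B).$$
Hence $\tilde w$ is balanced, and $\tilde w=w$. ∎

## 5. Proof of Theorem 2

Case (d) is immediate. The other cases use the planar case of a lemma of Ferry (see [FFR, Appendix A]). We include a proof.

**Lemma 12.** *If $K\subset\mathbb R^2$ is bounded and $v:K\to\mathbb R$ satisfies $|v(x)-v(x')|\le C|x-x'|^2$, then $v(K)$ is null.*

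*Proof.* We may take $K$ compact. Let $K^r$ be its $2r$-neighbourhood. Consider the squares of a grid of side $r$ that meet $K$. They lie in $K^r$. Divide each into $k^2$ equal subsquares.

If all subsquares of a square meet $K$, any two points of $K$ in that square are joined by at most $2k$ steps within $K$, each of length at most $\sqrt5r/k$. So $v$ oscillates by at most $10Cr^2/k$ there.

Each remaining square contains a subsquare of $K^r\setminus K$, and $v$ oscillates by at most $2Cr^2$ on it. Hence
$$|v(K)|\le10C|K^r|/k+2Ck^2|K^r\setminus K|.$$
Let $r\to0$ and then $k\to\infty$. ∎

Consequently, (H) holds if $\mathcal R$ is a countable union of sets, each carrying a bounded map $\Pi$ into $\mathbb R^2$ such that, on that set,
$$D(a,b)\le C|\Pi(a)-\Pi(b)|^2.\tag{16}$$

### 5.1 Cases (b) and (c)

If $h(t)=Pe^{t\Lambda}\Gamma$ with $\Lambda$ stable and of any size, then $M_a(t)=Pe^{t\Lambda}y_a(0)$. By (6),
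$$D(a,b)\le C|y_a(0)-y_b(0)|^2.\tag{17}$$
This proves (c), and also (a) when $n\le2$.

For (b) we use a classical energy argument for Volterra equations; compare [Lo]. Replacing $(h,f)$ by $(-h,f(-\,\cdot))$ if necessary, we have $h(t)=\eta((t,\infty))$ for a.e. $t>0$, where $\eta$ is a finite positive measure. For $a\in\mathcal A$ put $x_a=h*a$. Then
$$\dot x_a(t)=\int(a(t)-a(t-s))\,\eta(ds).$$
If $F'=f$, then $\frac d{dt}F(x_a)=a\,\dot x_a$.

Let $\pi$ be an invariant probability measure on a minimal set. By minimality it has full support. Averaging the last identity gives
$$0=\iint a(0)\,(a(0)-a(-s))\,\eta(ds)\,\pi(da)=\frac12\iint(a(0)-a(-s))^2\,\eta(ds)\,\pi(da).$$
Thus $\dot x_a(0)=0$ for $\pi$-almost every $a$, and by continuity for every $a$ in the minimal set. So $\mathcal R$ consists of constants. For constants, $\|M_a-M_b\|\le\|\bar h\|\,|a-b|$. With (6) this gives (16).

### 5.2 Case (a)

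Let $n\ge3$. After renumbering coordinates, the mean-field equation for the cascade is
$$\dot y_i=-\gamma_iy_i+g_i(y_{i+1}),\qquad i\in\mathbb Z/n.\tag{18}$$
Here $\gamma_i>0$, each $g_i$ is Lipschitz, and $\epsilon_ig_i$ is nondecreasing for some sign $\epsilon_i=\pm1$. The map $a\mapsto y_a(0)$ conjugates the shift on $\mathcal A$ to the flow of (18) on the union of its bounded entire orbits. We use it to identify minimal sets.

We will show that, locally, two coordinates control the distance between points of distinct minimal sets.

For $z\in\mathbb R^n$ with no zero coordinate, let $\sigma(z)=\#\{i:\epsilon_iz_iz_{i+1}<0\}$. For general $z$, let $\sigma^-(z)$ and $\sigma^+(z)$ be the minimum and maximum of $\sigma$ over all ways of replacing the zero coordinates by $\pm1$. Then $\sigma^-$ is lower semicontinuous and $\sigma^+$ is upper semicontinuous.

Consider the linear system
$$\dot z_i=-\gamma_i(t)z_i+\epsilon_iq_i(t)z_{i+1},\qquad q_i\ge0,\tag{19}$$
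with bounded measurable coefficients. Call an interval *active* if every $q_i$ has positive integral over it. The next lemma is a version of the variation diminishing property of [MS] in which the couplings may vanish.

**Lemma 13.** *Let $z$ be a nonzero solution of (19). Then $\sigma^\pm(z(t))$ are nonincreasing. If $[s,t]$ contains $3^n$ active intervals with disjoint interiors, then $\sigma^+(z(t))\le\sigma^-(z(s))$.*

*Proof.* Call an invertible matrix $G$ *good* if $\sigma(Gz)\le\sigma(z)$ whenever $z$ and $Gz$ have no zero coordinates. Such $z$ form a dense open set. So a good matrix satisfies $\sigma^\pm(Gz)\le\sigma^\pm(z)$ for all $z$. Products and invertible limits of good matrices are good.

Positive diagonal matrices are good. So is the operation $z_i\mapsto z_i+c\epsilon_iz_{i+1}$ with $c\ge0$. Indeed, if it changes the sign of $z_i$, it removes the index $i$ from the count and can add only the index $i-1$. Now approximate the coefficients of (19) in $L^1$ by step functions and use the Lie product formula. This shows that the propagator is good, which proves the first claim.

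For the second claim, fix $q$ and $z(s)$. Regard $z(t)$ as a $C^1$ function of $\gamma\in L^\infty([s,t];\mathbb R^n)$. All its values satisfy $\sigma^-\le\sigma^-(z(s))$. If its derivative at the given $\gamma$ is onto, these values fill a neighbourhood of $z(t)$, and the claim follows.

Suppose the derivative is not onto. By variation of constants, there is a nonzero solution of the adjoint system
$$\dot\zeta_{i+1}=\gamma_{i+1}\zeta_{i+1}-\epsilon_iq_i\zeta_i$$
with $\zeta_iz_i\equiv0$ on $[s,t]$ for all $i$. The supports of $z(s)$ and $\zeta(s)$ are disjoint and nonempty. So we can choose $i<j<i+n$ with $z_i(s)\ne0$, $\zeta_j(s)\ne0$, and $z_l(s)=\zeta_l(s)=0$ for $i<l<j$.

As long as $z_i$ and $\zeta_j$ are nonzero, we have $\zeta_i=z_j=0$. The equations then keep $z_l=\zeta_l=0$ for $i<l<j$. Hence $\dot z_i=-\gamma_iz_i$ and $\dot\zeta_j=\gamma_j\zeta_j$. So $z_i$ and $\zeta_j$ never vanish, and $z_j\equiv0$ on $[s,t]$.

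If $z_{l+1}$ has constant sign ($+$, $0$ or $-$) on an open interval, then $e^{\int\gamma_l}z_l$ is monotone there. At most two points therefore cut that interval into pieces on which $z_l$ has constant sign. Going around the cycle from $j$, we obtain fewer than $3^n$ cut points, between which all coordinates have constant sign.

One of the active intervals has no cut point in its interior. On that interior, $z_l\equiv0$ implies $q_lz_{l+1}=0$ a.e., and hence $z_{l+1}\equiv0$. Starting from $l=j$ gives $z\equiv0$, a contradiction. ∎

Fix bounded Borel versions of $g_i'$ with $\epsilon_ig_i'\ge0$. The difference $z=y-\tilde y$ of two solutions of (18) solves (19), with
$$q_i(t)=\int_0^1|g_i'|\big(\tau y_{i+1}(t)+(1-\tau)\tilde y_{i+1}(t)\big)\,d\tau.\tag{20}$$

**Lemma 14.** *Let $K\ne\tilde K$ be minimal sets of (18). Then $\sigma^+(y-\tilde y)$ and $\sigma^-(y-\tilde y)$ equal the same constant on $K\times\tilde K$.*

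*Proof.* The sets are disjoint, so $z=y-\tilde y$ stays away from zero. If some $q_i$ vanished a.e. on a half-line $[T,\infty)$, then (19) would be triangular there with constant negative diagonal, and $z$ would tend to zero. So every forward orbit has infinitely many disjoint active intervals.

Let $\phi_t$ be the product flow on $K\times\tilde K$. The set $C_k=\{\sigma^-\le k\}$ is closed, and it contains the open set $O_k=\{\sigma^+\le k\}$. By Lemma 13, $O_k$ is forward invariant and every point of $C_k$ eventually enters it. By compactness, $\phi_T(C_k)\subset O_k$ for some $T$.

Let $\pi$ be a product of invariant probability measures on $K$ and $\tilde K$. It is invariant and has full support. Since $\pi(\phi_TC_k)=\pi(C_k)\ge\pi(O_k)$, the open set $O_k\setminus\phi_T(C_k)$ is null, hence empty. So $O_k=\phi_T(C_k)$ is both open and closed.

Minimal sets of flows are connected. Therefore $O_k$ and $C_k$ are either both empty or both equal to $K\times\tilde K$. This holds for every $k$, which proves the lemma. ∎

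**Lemma 15.** *Let $y^*$ lie in a minimal set that is not an equilibrium. There are a neighbourhood $U$ of $y^*$ and a constant $C$ such that*
$$|y-\tilde y|\le C\,|(y_1-\tilde y_1,\ y_2-\tilde y_2)|$$
*whenever $y,\tilde y\in U$ lie in distinct minimal sets.*

*Proof.* Suppose not. Then there are solutions $y^j,\tilde y^j$ in distinct minimal sets, with both initial points tending to $y^*$, such that the first two coordinates of
$$z^j=(y^j-\tilde y^j)/|y^j(0)-\tilde y^j(0)|$$
tend to zero at time $0$.

Pass to a subsequence along which the coefficients (20) converge weak-* in $L^\infty(\mathbb R)$ to some $q\ge0$, and $z^j\to z$ locally uniformly. Then $z$ solves (19), $|z(0)|=1$, and $z_1(0)=z_2(0)=0$.

Two adjacent zeros force $\sigma^-(z(0))<\sigma^+(z(0))$. To see this, give signs to the zero coordinates, choosing that of $z_2$ so that the indices $n$ and $1$ are either both counted or both uncounted. Flipping the sign given to $z_1$ then changes $\sigma$ by two.

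Next we check that the limit couplings are active. The functions $v=\tau y^j_{i+1}+(1-\tau)\tilde y^j_{i+1}$ have uniformly bounded derivatives. By change of variables,
$$|g_i(v(t))-g_i(v(s))|\le C\int_s^t|g_i'|(v(r))\,dr.$$
Integrate over $\tau$ and let $j\to\infty$. For the solution through $y^*$ this gives
$$|g_i(y^*_{i+1}(t))-g_i(y^*_{i+1}(s))|\le C\int_s^tq_i.$$
Suppose $q_i$ vanished a.e. on a positive or negative half-line. Each half-orbit is dense in a minimal set, so $g_i(y_{i+1})$ would be constant on the minimal set of $y^*$. By (18) and boundedness of the entire orbit, $y_i$ would be constant there, then $y_{i-1}$, and so on. This would make $y^*$ an equilibrium.

So both half-lines contain infinitely many disjoint active intervals. By Lemma 13, for large $T$,
$$\sigma^+(z(T))\le\sigma^-(z(0))<\sigma^+(z(0))\le\sigma^-(z(-T)).$$
By semicontinuity, $\sigma^+(z^j(T))<\sigma^-(z^j(-T))$ for large $j$. This contradicts Lemma 14. ∎

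To finish, let $\Pi(a)$ consist of the first two coordinates of $y_a(0)$. Countably many of the neighbourhoods in Lemma 15 cover the non-equilibrium points of $\mathcal R$. On each of them (16) holds: for distinct minimal sets by (17) and Lemma 15, and within one minimal set because $D=0$ there.

At an equilibrium, $y_i=g_i(y_{i+1})/\gamma_i$. So all coordinates are Lipschitz functions of $y_1$, and (16) holds on the set of equilibria too. This proves Theorem 2. ∎

## 6. The invariant law of the cascade

### 6.1 Proof of Corollary 3

By Theorems 1 and 2(a), $\mu^N$ satisfies the LDP with good rate function $x\mapsto\inf\{J(\lambda):y_\lambda(0)=x\}$. We now identify this function with $W$.

The pair $(\Lambda,\Gamma)$ satisfies Kalman's rank condition. So a small change in either endpoint of a controlled trajectory can be produced by a uniformly small change of its input. Each $a\in\mathcal A$ takes values in $Q$ and has zero cost. Therefore, in both cases,
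$$\mathcal V(y_a(0),x)\to0\ \text{ as }x\to y_a(1),\qquad\mathcal V(x,y_a(0))\to0\ \text{ as }x\to y_a(-1).$$

Let $S(\lambda)<\infty$, $a\in\alpha(\lambda)\cap\mathcal R$ and $b\in\omega(\lambda)\cap\mathcal R$. Then $y_\lambda$ accumulates at $y_a(1)$ in the past and at $y_b(-1)$ in the future. The triangle inequality for $\mathcal V$ gives
$$\mathcal V(y_a(0),y_\lambda(0))\le S(\lambda),\qquad\mathcal V(y_a(0),y_b(0))\le S(\lambda).$$

Conversely, take a control from $y_a(0)$ to $x$. Precede it by the past of $a$, and follow it by the zero-cost input generated by (18) from $x$. The resulting path has the same cost and has $a$ in its $\alpha$-limit set. If $x=y_b(0)$, it has $b$ in its $\omega$-limit set. This proves the formula for $W$, and also that
$$V(a,b)=\mathcal V(y_a(0),y_b(0)).$$

In case (G) every square-integrable input on a bounded interval has finite cost, and the cost is continuous under uniformly small changes of the input. By controllability, $W$ is finite and upper semicontinuous. Being a rate function, it is then continuous. So $\inf_OW=\inf_{\overline O}W$ for every open $O$, and the stated limit follows.

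Finally, in case (G) substitute $\lambda_k=f_k+\sqrt{f_k/p_k}\,u_k$. Then $L=\frac12|u|^2$, so $\mathcal V$ is the cost function of [L]. Under the assumptions made there, the minimal sets are the finitely many limit sets $K_i$ of that paper. Take for $F$ one point from each. Then $D(a,F)=0$ for all $a$, so $w=w_F$, and $W$ is the function in [L, Theorem 3]. ∎

### 6.2 The diffusion approximation can select the wrong attractor

This effect is known for birth–death chains [HGTT]. It also occurs for Hawkes processes.

Take one population of size $N$, with $h(t)=e^{-t}$ for $t>0$. Let $r$ have a small Lipschitz constant, be positive on $(1,2)$, negative on $(2,3)$, and zero elsewhere. Put $f(y)=y/(1+r(y))$ on $[1,3]$, and extend $f$ continuously by constants. Then $f$ is nondecreasing. The minimal sets are the stable equilibria $1,3$ and the unstable equilibrium $2$.

Define $\beta(y)$ by $\psi(\beta)/\beta=1+r(y)$, with $\beta=0$ where $r=0$. Then $\beta$ has the sign of $r$, and $f\psi(\beta)=y\beta$. Along $\dot y=\lambda-y$, formula (1) gives
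$$L(\lambda,f(y))\ge\max(0,\beta(y)\dot y).$$
Equality holds for $\lambda=\psi'(\beta)f$. For that input $\dot y$ has the sign of $\beta$, by strict convexity of $\psi$. Hence
$$V(1,2)=V(1,3)=\int_1^2\beta,\qquad V(3,2)=V(3,1)=-\int_2^3\beta,\qquad V(2,\cdot)=0.$$
The tree formula gives $w(3)-w(1)=\int_1^3\beta$ and $w(2)>0$.

In case (G), $\beta=2r$. In case (P), $\beta<2r$ wherever $r\ne0$, because $(e^\beta-1)/\beta>1+\beta/2$ for $\beta\ne0$. Start with $\int r=0$ and enlarge the positive part of $r$ slightly. Then $\int_1^3\beta$ is positive in case (G) and negative in case (P).

An entire solution whose $\alpha$-limit set contains a stable equilibrium is that equilibrium. So $J$ has a single zero in each case. It follows that $\mu^N\to\delta_3$ for the Hawkes process, while $\mu^N\to\delta_1$ for its diffusion approximation.

## References

[BM] P. Brémaud, L. Massoulié, Stability of nonlinear Hawkes processes, *Ann. Probab.* 24 (1996), 1563–1588.

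[DL] S. Ditlevsen, E. Löcherbach, Multi-class oscillating systems of interacting neurons, *Stochastic Process. Appl.* 127 (2017); arXiv:1512.00265.

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[FFR] A. Fathi, A. Figalli, L. Rifford, On the Hausdorff dimension of the Mather quotient, *Comm. Pure Appl. Math.* 62 (2009); arXiv:0711.1359.

[FW] M. Freidlin, A. Wentzell, *Random Perturbations of Dynamical Systems*, 2nd ed., Springer, 1998.

[GH] Y. Gao, Y. Han, Selection principle for weak KAM solutions on $\mathbb R^n$ via large deviation principle for diffusions, arXiv:2611.03292.

[GL] Y. Gao, J.-G. Liu, A selection principle for weak KAM solutions via Freidlin–Wentzell large deviation principle of invariant measures, arXiv:2208.11860.

[GZ] F. Gao, L. Zhu, Large deviations for the mean-field limit of Hawkes processes, arXiv:2301.07585.

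[HGTT] P. Hänggi, H. Grabert, P. Talkner, H. Thomas, Bistable systems: master equation versus Fokker–Planck modeling, *Phys. Rev. A* 29 (1984).

[L] E. Löcherbach, Large deviations for cascades of diffusions arising in oscillating systems of interacting Hawkes processes, arXiv:1709.09356.

[Lo] S.-O. Londen, On a nonlinear Volterra integral equation, *J. Differential Equations* 14 (1973).

[LT] Y. Liu, B. Tang, Large deviation principle for the stationary solutions of stochastic functional differential equations with infinite delay, arXiv:2501.07325.

[MS] J. Mallet-Paret, H. L. Smith, The Poincaré–Bendixson theorem for monotone cyclic feedback systems, *J. Dynam. Differential Equations* 2 (1990).

[P] A. Puhalskii, Large deviation limits of invariant measures, arXiv:2006.16456.

[RT] L. Rey-Bellet, L. E. Thomas, Asymptotic behavior of thermal nonequilibrium steady states for a driven chain of anharmonic oscillators, *Comm. Math. Phys.* 215 (2000).
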